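\documentclass[fleqn,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\PT}{\mathcal{PT}}

\title{Exact PT-threshold of periodically disordered lattices: size-independent protection and the role of localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lattice with periodic disorder has no reflection symmetry, yet a veiled symmetry keeps its spectrum real when balanced gain and loss act on specially chosen sites. We obtain an exact formula for the resulting parity-time ($\PT$) breaking threshold. It holds for every disorder realization, period $p$, lattice size $N$, and allowed gain site $m_0$, and we prove that our list of allowed configurations is complete. For a fixed gain site, the threshold never falls below an explicit number determined by one unit cell. It approaches this number with a relative error $O(m_0/N)$ that is bounded independently of the disorder. From this result we derive the threshold distribution at weak disorder, and explain why it is different for tunneling and on-site disorder. For bounded, continuous disorder, we show that the threshold decays exponentially with the period, at a rate equal to the largest inverse localization length in the spectrum. The formula extends to non-sparse random lattices, where the decay is at worst algebraic.
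\end{abstract}

\section*{Introduction}

Open systems in which amplification is balanced by absorption are described by non-Hermitian Hamiltonians whose spectra can nevertheless be real~\cite{bender}. The spectrum stays real until the gain-loss strength $\gamma$ reaches the parity-time ($\PT$) breaking threshold $\gamma_{PT}$, just beyond which some modes grow exponentially. This transition has been observed in coupled waveguides and many other platforms~\cite{ruter,review}. The threshold fixes the range of stable operation of such a system, and so its value matters as much as its existence.

For an open chain with one gain site and one loss site, analytical results have relied on reflection symmetry. The uniform chain has an explicit secular equation~\cite{mark,ortega}. Its threshold is of the order of the tunneling amplitude when the two sites are at the ends or at the center, and decays algebraically with size at intermediate positions~\cite{song,mark}. The threshold is also known for adjacent gain and loss in any reflection-symmetric chain~\cite{maximal,barnett}, and for gain and loss at the ends of a long, even, dimerized chain~\cite{barnett}. When reflection-symmetric disorder localizes the eigenstates, the threshold becomes exponentially small in the lattice size~\cite{bendix}.

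Harter, Lee, and Joglekar found that reflection symmetry is not necessary in Aubry-Andr\'e-Harper chains~\cite{aah}. Harter, Onanga, and Joglekar extended this finding to random disorder with period $p$~\cite{veiled}. They observed numerically that $\gamma_{PT}>0$ when $p$ divides both $N+1$ and the gain site $m_0$, and attributed it to a veiled symmetry of the eigenfunctions. In the language developed since then, the gain and loss sites are cospectral, or latently symmetric~\cite{smith,kempton,godsil}, and such symmetries have been applied to other non-Hermitian models~\cite{eek,brandao}. A symmetry argument, however, says nothing about the size of the threshold. To our knowledge, the only reflection-asymmetric member of this family with a known threshold is the five-site dimer chain~\cite{aah}. The numerically observed threshold distributions, and the extension to non-sparse matrices, were left as open problems in Ref.~\cite{veiled}.

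How much gain can a periodically disordered lattice sustain? In this report, we answer this question exactly. We first determine all configurations with a positive threshold. We then derive the threshold for each of them, along with its limit in a long lattice. We use these formulas to obtain the threshold distribution, to relate the threshold to the localization length, and to construct non-sparse random matrices with a protected real spectrum. All results are analytical.

\section*{Disordered lattice model}

We study the Hamiltonian $H+\Gamma$ on an open chain of $N$ sites, where
\begin{align}
H&=-\sum_{n=1}^{N-1}J_n\left(|n\rangle\langle n+1|+|n+1\rangle\langle n|\right)+\sum_{n=1}^{N}V_n|n\rangle\langle n|,\\
\Gamma&=i\gamma\left(|m_0\rangle\langle m_0|-|m_1\rangle\langle m_1|\right),\qquad m_0<m_1 .
\end{align}
The real parameters $J_n\neq0$ and $V_n$ have period $p$, and are thereby defined for all integers $n$. The spectrum does not depend on the signs of $J_n$, so we take $J_n>0$ in explicit formulas. Following Ref.~\cite{veiled}, tunneling disorder means $J_n=J(1+\lambda r_n)$ with $V_n=0$, and on-site disorder means $V_n=J\Delta r_n$ with $J_n=J$. Here $\lambda,\Delta>0$, and $r_1,\ldots,r_p$ are independent, identically distributed (i.i.d.) variables with zero mean, unit variance, and a probability density. The threshold $\gamma_{PT}$ is the infimum of the values $\gamma>0$ for which $H+\Gamma$ has a non-real eigenvalue.

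\subsection*{The complete $\PT$ phase diagram}

We do not assume that the gain and loss sites are mirror images. {\it Let $N\geq3$ and $p\geq2$. For either disorder, with probability one, $\gamma_{PT}>0$ if and only if $m_1=N+1-m_0$ and one of two conditions holds. Either
\begin{equation}
\label{eq:comm}
N+1=Lp,\qquad m_0=ap
\end{equation}
with integers $L$ and $a$; or $p=2$ and $H$ is reflection symmetric, which means an even $N$ for tunneling disorder and an odd $N$ for on-site disorder.} This proves the criterion observed in Ref.~\cite{veiled}, with one amendment. For an even $N$ and $p=2$, the threshold is positive at every $m_0$ for tunneling disorder, and at no $m_0$ for on-site disorder.

We begin with necessity. The eigenvalues of $H$ are simple, and the first-order shift of a level with real eigenfunction $\psi$ is $i\gamma[\psi(m_0)^2-\psi(m_1)^2]$. A positive threshold requires all these shifts to vanish. Equivalently~\cite{godsil},
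\begin{equation}
\label{eq:walks}
\langle m_0|H^\ell|m_0\rangle=\langle m_1|H^\ell|m_1\rangle\qquad\text{for all }\ell\geq1 .
\end{equation}
Both sides are polynomials in $r_1,\ldots,r_p$. Therefore, if Eq.~(\ref{eq:walks}) holds with positive probability, it holds identically. At $r_n=0$ the ground state is $\sin[\pi n/(N+1)]$, and its equal weights on the two sites force $m_0+m_1=N+1$.

Suppose that $m_1\neq m_0 \bmod p$. For on-site disorder, Eq.~(\ref{eq:walks}) fails at $\ell=1$. For tunneling disorder and $m_0\geq2$, the identity at $\ell=2$ is $J_{m_0-1}^2+J_{m_0}^2=J_{m_1-1}^2+J_{m_1}^2$. It requires $m_1-m_0$ to equal both $1$ and $-1$ modulo $p$. When $m_0=1$, the identities at $\ell=2,4$ give $J_1^2=J_{N-1}^2$ and $J_2^2=J_{N-2}^2$, so that $N$ equals both $2$ and $4$ modulo $p$. In each case $p=2$ and $N$ is even.

Now suppose that $m_1=m_0\bmod p$, and let $s$ be the remainder of $m_0$ modulo $p$. The left side of Eq.~(\ref{eq:walks}) is a sum over closed walks from $m_0$, on the infinite periodic chain, that avoid the sites $0$ and $N+1$. After a translation by $m_0-m_1$, the right side is the sum over those that avoid $m_0-m_1$ and $2m_0$. For $\ell\leq2m_0+1$, the sites $N+1$ and $m_0-m_1$ are out of reach. Hence the walks that visit $0$ have the same total weight as those that visit $2m_0$. Taking $\ell=2m_0$ for tunneling disorder and $\ell=2m_0+1$ for on-site disorder gives, respectively,
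\begin{equation}
\prod_{n=0}^{m_0-1}J_n^2=\prod_{n=0}^{m_0-1}J_{m_0+n}^2,\qquad
V_0+2\sum_{n=1}^{m_0-1}V_n=V_{2m_0}+2\sum_{n=1}^{m_0-1}V_{m_0+n}.
\end{equation}
If $s\neq0$, the first identity fails, because the factor $J_s^2$ occurs once more on the right than on the left. In the second, the odd coefficients match only if $s=0$ or $s=p/2$. If $s=p/2>1$, then $V_1$ occurs once more in the left sum than in the right sum. We are left with $s=0$, which is Eq.~(\ref{eq:comm}), or with on-site disorder, $p=2$, and an odd $N$.

For sufficiency, note that a reflection-symmetric $H$ makes $H+\Gamma$ $\PT$-symmetric. Its eigenvalues can then leave the real axis only in conjugate pairs, which simple eigenvalues cannot do at small $\gamma$. The sufficiency of Eq.~(\ref{eq:comm}) follows from the formula in the next subsection.

\subsection*{Decimation and the exact threshold}

From now on we assume Eq.~(\ref{eq:comm}), so that the gain and loss are $d=L-2a\geq1$ periods apart. We call the sites $p,2p,\ldots,(L-1)p$ nodes. They separate $L$ identical blocks, each with a $(p-1)\times(p-1)$ real, symmetric Hamiltonian $h$. A block couples to the node on its left through a real vector $u$, and to the node on its right through a real vector $v$. Let $\mu_i$ be the eigenvalues of $h$, let $u_i,v_i$ be the components of $u,v$ in its eigenbasis, and define
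\begin{equation}
\label{eq:ft}
f(E)=E-V_p-\sum_{i=1}^{p-1}\frac{u_i^2+v_i^2}{E-\mu_i},\qquad
t(E)=\sum_{i=1}^{p-1}\frac{u_iv_i}{E-\mu_i}.
\end{equation}
In this subsection and the next, we use only the following three properties:
\begin{equation}
\label{eq:generic}
\mu_1<\cdots<\mu_{p-1},\qquad u_iv_i\neq0,\qquad f\text{ and }t\text{ have no common zero}.
\end{equation}
Every chain has them. Indeed, a tridiagonal $h$ has simple eigenvalues, its eigenfunctions do not vanish at its ends, and Cramer's rule with $u=-J_p|1\rangle$, $v=-J_{p-1}|p-1\rangle$ gives
\begin{equation}
\label{eq:tchain}
|t(E)|=J_1J_2\cdots J_p/|\det(E-h)| .
\end{equation}
The uniform chain can also be treated as the case $p=1$, with no blocks, $f=E$, and $t=-J$.

The bands are obtained from the function
\begin{equation}
\phi(E,c)=f-2ct=E-V_p-\sum_i\frac{u_i^2+v_i^2+2cu_iv_i}{E-\mu_i},
\end{equation}
which satisfies $\partial_E\phi\geq1$ for $|c|\leq1$. When $c=\cos k$ with $0<k<\pi$, all numerators are positive. Then $\phi$ has exactly one zero $E_b(k)$ in each of the $p$ intervals into which the $\mu_i$ cut the real line. These zeros are the eigenvalues of the Bloch matrix
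\begin{equation}
\label{eq:bloch}
\mathcal{H}(k)=\begin{pmatrix}V_p&(u+e^{ik}v)^\dagger\\ u+e^{ik}v&h\end{pmatrix},
\end{equation}
which, for a chain, describes one period closed into a ring with flux $k$. By Eq.~(\ref{eq:generic}), $t$ does not vanish at $E_b(k)$. Since $dE_b/d(\cos k)=2t/\partial_E\phi$, each band is strictly monotonic in $k$. We write $t_b(k)=|t(E_b(k))|>0$.

Let $\kappa_j=(2j-1)\pi/2a$, with $j=1,\ldots,a$, be the zeros of $\cos ak$. Let $I_j$ be the open interval between the nearest multiples of $\pi/L$ strictly below and strictly above $\kappa_j$. Because $L>2a$, the lower end of $I_1$ is at least $\max(\pi/L,\kappa_1-\pi/L)\geq\kappa_1/2$. By symmetry, every $I_j$ lies in $[\pi/4a,\pi-\pi/4a]$. Our main result is that {\it for every unit cell that obeys Eq.~(\ref{eq:generic}), and for all $a,d\geq1$, the threshold is positive and is given by}
\begin{equation}
\label{eq:main}
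\gamma_{PT}=\min_{1\leq b\leq p}\ \min_{1\leq j\leq a}\ \max_{k\in I_j}\ \frac{t_b(k)\sin k}{\sqrt{W(k)}},\qquad
W(k)=-\frac{\sin^2(ak)\sin(dk)}{\sin(Lk)}.
\end{equation}
The disorder enters only through $t_b$, and the geometry only through $W$ and $I_j$. We prove Eq.~(\ref{eq:main}) in three steps.

First, we eliminate the blocks by a Schur complement. This standard step is also known as isospectral reduction or spectral decimation~\cite{smith,eek,mograby}. It leaves a uniform chain of $L-1$ nodes, with diagonal entries $f$ and off-diagonal entries $-t$, whose reflection symmetry is the veiled symmetry. A segment of $\ell$ nodes has determinant $t^\ell U_\ell(x)$, where $x=f/2t$ and $U_\ell(\cos k)=\sin[(\ell+1)k]/\sin k$. As in a clean chain~\cite{mark,ortega}, the terms linear in $\gamma$ cancel, and
\begin{equation}
\label{eq:R}
\det(E-H-\Gamma)=\det(E-H)\left[1-\gamma^2R(E)\right],\qquad
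R=-\frac{U_{a-1}(x)^2\,U_{d-1}(x)}{t^2\,U_{L-1}(x)},
\end{equation}
with $\det(E-H)=\det(E-h)^Lt^{L-1}U_{L-1}(x)$. At $E=\mu_i$, the function $t$ has a simple pole, while $|x|\to(u_i^2+v_i^2)/2|u_iv_i|\geq1$, so that $U_{L-1}(x)\neq0$. Thus each $\mu_i$ is an eigenvalue of $H$, and $R(\mu_i)=0$. The other eigenvalues are $E_b(\pi\alpha/L)$ with $\alpha=1,\ldots,L-1$, giving $N$ distinct values in all. Hence $R$ is a real rational function with only real, simple poles. It vanishes at infinity, because the two determinants in Eq.~(\ref{eq:R}) are monic polynomials of the same degree. Within a band, $R=W/(t_b\sin k)^2$.

Second, we find all intervals between consecutive poles on which $\inf R>0$. Such an interval contains no $\mu_i$, so both of its ends belong to the same band. It is therefore the image of a $k$-interval whose ends are multiples of $\pi/L$, with $W\to+\infty$ at both of them. The identity
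\begin{equation}
W=\sin^2(ak)\left[\sin(2ak)\cot(Lk)-\cos(2ak)\right]
\end{equation}
shows that $\sin 2ak$ must be positive at the lower end and negative at the upper end. The $k$-interval thus contains some $\kappa_j$. Conversely, put $k=\kappa_j+w$, and let $\theta\in[0,\pi)$ be $L\kappa_j$ modulo $\pi$. On $I_j$ we have
\begin{equation}
\label{eq:Wbound}
W=\cos^2(aw)\,\frac{\sin(\theta+dw)}{\sin(\theta+Lw)}\geq\frac{d}{L}\cos^2\frac{\pi a}{L}>0 .
\end{equation}
For $\theta>0$, the angle $\theta+Lw$ runs over $(0,\pi)$. The inequality follows from $|w|\leq\pi/L$ and from concavity, which gives $\sin(\theta+dw)\geq(1-d/L)\sin\theta+(d/L)\sin(\theta+Lw)$. For $\theta=0$, the function $W$ is even in $w$ with a removable singularity at $w=0$, and the same argument applies on $0<w<\pi/L$. In both cases $W\to+\infty$ at the ends of $I_j$. The intervals we seek are therefore exactly the sets $E_b(I_j)$.

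Third, let $R_*>0$ be the largest of the minima of $R$ over these intervals. By Eq.~(\ref{eq:R}), the non-real eigenvalues are the non-real solutions of $R(E)=\gamma^{-2}$. This equation has as many complex solutions as $R$ has poles. If $\gamma^{-2}>R_*$, every interval between consecutive poles, and each of the two unbounded intervals, contains a point where $R<\gamma^{-2}$. Each pole has one side on which $R\to+\infty$, and so it contributes its own real solution. All solutions are then real. On the other hand, let $E_*$ be a point where the minimum $R_*$ is attained. If $\gamma^{-2}$ is slightly below $R_*$, the open mapping theorem gives solutions near $E_*$. They are not real, since $R\geq R_*$ on the real axis nearby. Thus $\gamma_{PT}=R_*^{-1/2}$, which is Eq.~(\ref{eq:main}).

As a check, take $N=5$, $p=2$, $a=d=1$, and $V_n=0$, and put $S=J_1^2+J_2^2$. Then $f=E-S/E$, $t=J_1J_2/E$, and Eq.~(\ref{eq:main}) reduces to $\gamma_{PT}^2=\max(t^2-f^2)=2S-2(S^2-J_1^2J_2^2)^{1/2}$. This is the five-site result of Ref.~\cite{aah}.

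\subsection*{Threshold of a long lattice}

Does the protection survive as $N\to\infty$? Let $y_b(k)=t_b(k)\sin k$. This is half the group speed $|dE_b/dk|$, divided by the weight $1/\partial_E\phi$ of the Bloch state on the node. We define two $N$-independent energies,
\begin{equation}
\label{eq:ginf}
\gamma_\infty=\min_{b,j}\,y_b(\kappa_j),\qquad
\gamma_*=\min_b\,y_b(\pi/2)=\min_{f(E)=0}|t(E)| ,
\end{equation}
which coincide when $m_0=p$. {\it For every unit cell and every lattice size, with $\zeta=m_0/(N+1)$,}
\begin{equation}
\label{eq:sandwich}
1\leq\frac{\gamma_{PT}}{\gamma_\infty}\leq\frac{e^{2\pi\zeta}}{\sqrt{1-2\zeta}\,\cos\pi\zeta}.
\end{equation}
Thus, at a fixed gain site, $\gamma_\infty$ is both the infimum and the large-$N$ limit of the threshold. The error bound involves neither the period nor the disorder strength.

The reason for this uniformity is that disorder cannot make $y_b$ vary rapidly. Along a band, $\phi(E_b,\pm1)=2t(\cos k\mp1)$. These two functions increase with $E$, and $dE_b/d(\cos k)$ has the sign of $t$. Therefore $t_b(1+\cos k)=y_b\cot(k/2)$ decreases with $k$, while $t_b(1-\cos k)=y_b\tan(k/2)$ increases. Together, they give
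\begin{equation}
\label{eq:slow}
\left|\partial_k\ln y_b\right|\leq1/\sin k .
\end{equation}
The lower bound in Eq.~(\ref{eq:sandwich}) follows by setting $k=\kappa_j$ in Eq.~(\ref{eq:main}), since $W(\kappa_j)=1$ for $\theta>0$ and $W(\kappa_j)=d/L$ for $\theta=0$. For the upper bound, note that $\sin k\geq\sin(\pi/4a)\geq1/2a$ and $|k-\kappa_j|\leq\pi/L$ on $I_j$. Hence $y_b(k)\leq e^{2\pi\zeta}y_b(\kappa_j)$ there, and Eq.~(\ref{eq:Wbound}) completes the proof. Integrating Eq.~(\ref{eq:slow}) from $k=\pi/2$ also gives
\begin{equation}
\label{eq:compare}
\gamma_*\tan\frac{\pi}{4a}\leq\gamma_\infty\leq\gamma_*\cot\frac{\pi}{4a},\qquad t_b(k)\geq\frac{\gamma_*}{2}.
\end{equation}

Next, we keep the gain and loss near the center. {\it At a fixed separation $d$, the threshold satisfies}
\begin{equation}
\label{eq:center}
\gamma_{PT}\geq\min_b\,\inf_{0<k<\pi}\frac{y_b(k)}{|\sin(dk)|}
\end{equation}
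{\it for every $N$, and it converges to the right-hand side as $N\to\infty$.} To see this, we write
\begin{equation}
\label{eq:square}
\frac1W=\frac{1}{\sin^2(dk)}-\left[\cot(ak)+\cot(dk)\right]^2 .
\end{equation}
It follows that $W\geq\sin^2(dk)$ on $I_j$. Equality holds at $w=(\pi/2-\theta)/(a+d)$, where $\sin[(a+d)k]=0$. This point lies in $I_j$ because $1<L/(a+d)<2$, and evaluating Eq.~(\ref{eq:main}) there gives Eq.~(\ref{eq:center}). In the other direction, $\gamma_{PT}\leq\sup_{I_j}y_b/|\sin(dk)|$ for all $b$ and $j$. As $N\to\infty$, every neighborhood of every $k\in(0,\pi)$ eventually contains some $I_j$, which proves the convergence. For a uniform chain, we recover the known limits $J$ for $d=1$ and $J/2$ for $d=2$~\cite{mark}.

Finally, we consider intermediate positions. Let $F_j=\max_{I_j}\sin k/\sqrt W$, and let $F=\min_jF_j$, so that $JF$ is the threshold of a uniform chain of $L-1$ sites with gain at site $a$. Equations~(\ref{eq:sandwich}) and (\ref{eq:center}) give $F\geq1/a$ and $F\geq1/d$. On $I_1$ we have $k\leq\pi/a$. Hence Eq.~(\ref{eq:Wbound}) gives $F_1\leq23/a$ when $d\geq a/2$, and Eq.~(\ref{eq:square}) gives $F_1\leq\pi/2d$ when $d\leq a/2$. Combined with Eq.~(\ref{eq:compare}), these estimates yield
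\begin{equation}
\label{eq:all}
\frac{1}{\min(a,d)}\leq F\leq\frac{23}{\min(a,d)},\qquad
\gamma_{PT}\geq\frac{\gamma_*}{2\min(a,d)} .
\end{equation}
Let $t_e$ be the smallest of the band-edge limits $t_b(0^+)$ and $t_b(\pi^-)$. It is finite, because the upper edge of the top band is not a pole of $t$. {\it For a fixed unit cell, $\gamma_{PT}/F\to t_e$ when both $a$ and $d$ diverge.} Indeed, $F_j\geq\sin\kappa_j$ and $F\to0$, so the interval that minimizes $F_j$ shrinks toward $k=0$ or $k=\pi$. Since $W(\pi-k)=W(k)$, we may choose either end, and thus $\limsup\gamma_{PT}/F\leq t_e$. In particular, $\gamma_{PT}\to0$. The pair $(b,j)$ that realizes Eq.~(\ref{eq:main}) then has $\sin\kappa_j\leq F_j\leq2\gamma_{PT}/\gamma_*\to0$. Therefore $\gamma_{PT}\geq F\inf_{I_j}t_b\geq F[t_e-o(1)]$, as claimed. It follows that the threshold stays bounded away from zero precisely when $\min(a,d)$ stays bounded.

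\subsection*{Distribution of the $\PT$ threshold}

Equation~(\ref{eq:ginf}) expresses the long-lattice threshold as a function of the random variables in one period. For a clean chain with $E=2J\cos q$, we have $\det(E-h)=J^{p-1}\sin(pq)/\sin q$ and $\cos k=\pm\cos pq$. The $m_0$ candidates in Eq.~(\ref{eq:ginf}) are then $y=J\sin q$ with $\cos(m_0q)=0$, and so $\gamma_\infty=J\sin(\pi/2m_0)$. For short periods, solving $f=0$ gives the threshold at any disorder strength:
\begin{align}
\gamma_\infty&=\frac{2J_1J_2}{|V_1-V_2|+\sqrt{(V_1-V_2)^2+4J_1^2+4J_2^2}}&&(p=m_0=2),\\
\label{eq:trimer}
\gamma_\infty&=\frac{J_1J_2J_3}{\max(J_1^2,\,J_2^2+J_3^2)}&&(p=m_0=3,\ V_n=0).
\end{align}
For a general $p\geq2$ and $m_0=ap$, we put $q=\pi/2m_0$. {\it At weak tunneling and on-site disorder, respectively, each realization satisfies}
\begin{align}
\label{eq:weakT}
\frac{\gamma_\infty}{J}&=\sin q+\lambda\sum_{n=0}^{p-1}C_nr_n+O(\lambda^2),&
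C_n&=\frac{\cos[(p-2n-1)q]}{\sin pq}-\frac{\cos^2q}{p\sin q},\\
\label{eq:weakO}
\frac{\gamma_\infty}{J}&=\sin q-\Delta\left|\sum_{n=0}^{p-1}B_nr_n\right|+O(\Delta^2),&
B_n&=\frac{\cos[(p-2n)q]}{2\sin pq}-\frac{\cot q}{2p}.
\end{align}
The rescaled threshold shifts therefore converge in distribution to $\sum C_nr_n$ and $-|\sum B_nr_n|$.

To derive these expansions, note that each candidate $y_b(\kappa_j)$ is a smooth function of the disorder, because $E_b(\kappa_j)$ is a simple eigenvalue of $\mathcal H(\kappa_j)$. At weak disorder, only the two smallest clean candidates compete, and they lie at $E=\pm2J\cos q$. Consider the upper one, and assume first that $\sum r_n=0$. The spectrum of the ring is invariant under cyclic shifts of the $r_n$. The first-order energy shift thus depends only on $\sum r_n$, and it vanishes. So does the first-order change of $J_1\cdots J_p$. Differentiating the tridiagonal determinant in Eq.~(\ref{eq:tchain}) then gives
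\begin{equation}
\label{eq:dy}
\frac{\delta y}{J}=-\sin q\;\delta\ln|\det(E-h)|
=\sum_{n=0}^{p-1}r_n\frac{\sin nq}{\sin pq}\Big\{\Delta\sin[(p-n)q]+2\lambda\sin[(p-n-1)q]\Big\}.
\end{equation}
By the product-to-sum formula, these weights equal $\Delta B_n+\lambda C_n$ up to terms independent of $n$. The missing constants are fixed by uniform perturbations. A uniform potential leaves $y$ unchanged, so $\sum B_n=0$. A uniform rescaling of the tunnelings rescales $y$, so $\sum C_n=\sin q$. Lastly, the transformation $|n\rangle\to(-1)^n|n\rangle$ maps the lower candidate with potential $V_n$ to the upper candidate with potential $-V_n$. The two candidates therefore move together under tunneling disorder, and in opposite directions under on-site disorder. Taking the smaller one gives Eqs.~(\ref{eq:weakT}) and (\ref{eq:weakO}).

These formulas account for the main features seen in the $N=17$ data of Ref.~\cite{veiled}. Tunneling disorder gives a distribution centered on the clean value, whereas on-site disorder gives one that is folded toward smaller values. The data were for $p=m_0=3$, where the threshold distribution was found to mimic that of the tunneling disorder. In this case $(C_0,C_1,C_2)=(0,\tfrac12,0)$, and the threshold is simply $J_1/2$ to first order, in agreement with Eq.~(\ref{eq:trimer}).

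{\it The case $p=m_0=3$ is the only one in which a single bond controls the first-order shift.} The weights satisfy $C_n=C_{p-1-n}$ and increase strictly toward the middle of the cell. A single nonzero weight is therefore possible only for $p=3$, and then $C_0=\sin^2q\,(1-4\sin^2q)/(3\sin3q)$ vanishes only for $m_0=3$. In the opposite case $p=m_0\to\infty$, both $C_n$ and $2B_n$ approach $\sin(\pi n/p)-2/\pi$ uniformly in $n$. By the Lindeberg theorem, the two weak-disorder laws, scaled by $p^{-1/2}$, become Gaussian and half-Gaussian for every disorder distribution.

At a finite period, however, even the on-site law is not universal. Its second moment is $\sum B_n^2$ for every disorder distribution. Its fourth moment is $3(\sum B_n^2)^2$ for Gaussian disorder, but is smaller by $\frac65\sum B_n^4>0$ for uniform disorder. The insensitivity reported in Ref.~\cite{veiled} is thus only approximate in a long lattice.

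\subsection*{Long periods and localization}

What happens when one period is long enough to localize a wave? We set $J=1$, and assume that $r_n$ has a bounded density with bounded support. For tunneling disorder, we also assume that $1+\lambda r_n$ is bounded below by a positive constant.

We use the following standard facts about the infinite, non-periodic chain with the same i.i.d.\ disorder~\cite{carmona,teschl,dss}. Its spectrum is almost surely $\Sigma=\mathrm{supp}(V_n)+[-2J_{\max},2J_{\max}]$, where $J_{\max}$ is the top of the support of $J_n$. The eigenvalue distributions of its finite segments almost surely converge weakly to a nonrandom measure $\mathcal N$. Its Lyapunov exponent, or inverse localization length, obeys the Thouless formula
\begin{equation}
\Lambda(z)=\int\ln|z-E|\,d\mathcal N(E)-\langle\ln J_n\rangle ,
\end{equation}
where $\langle\cdots\rangle$ denotes the disorder average. On the real axis, $\Lambda$ is positive except possibly at $E=0$, and it is continuous~\cite{bocker}.

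{\it For a fixed $a$, and any choice of lattice sizes $L>2a$, the threshold satisfies}
\begin{equation}
\label{eq:lyap}
-\frac1p\ln\gamma_{PT}\longrightarrow\Lambda_{\max}=\max_{E\in\Sigma}\Lambda(E)>0\qquad\text{in probability as }p\to\infty .
\end{equation}
Thus the threshold is set by the shortest localization length in the spectrum. In contrast with reflection-symmetric disorder~\cite{bendix}, the exponent contains the period and not the lattice size. A related law for the bandwidths of periodic approximants was studied by Haeming~\cite{haeming}. Our proof uses a subharmonicity bound in the spirit of Ref.~\cite{craig}, and the spectral averaging method of Ref.~\cite{wolff}.

By Eqs.~(\ref{eq:sandwich}) and (\ref{eq:compare}), with $\zeta\leq a/(2a+1)$, the ratio $\gamma_{PT}/\gamma_*$ lies between two positive constants that depend only on $a$. It is therefore enough to treat $\gamma_*$. We build the ring from the sites $-p/2<n\leq p/2$ of the infinite chain, with the node at $n=0$. Let $e_b=E_b(\pi/2)$ be the zeros of $f$. Both $e_b$ and $\mu_i$ lie in $\Sigma$, since the tunneling term has norm at most $2J_{\max}$. Equation~(\ref{eq:tchain}) and the law of large numbers give, almost surely,
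\begin{equation}
-\frac1p\ln\gamma_*=\max_b\Lambda_p(e_b)+o(1),\qquad
\Lambda_p(z)=\frac1p\sum_i\ln|z-\mu_i|-\langle\ln J_n\rangle .
\end{equation}
The block $h$ differs from a segment of the infinite chain by one site and one bond, so its eigenvalue distribution also tends to $\mathcal N$. For each $\eta>0$, it follows that $\Lambda_p(E+i\eta)\to\Lambda(E+i\eta)$ uniformly on bounded sets. Now $\Lambda_p(E)\leq\Lambda_p(E+i\eta)$. By Dini's theorem, $\Lambda(E+i\eta)$ decreases to $\Lambda(E)$ uniformly on $\Sigma$ as $\eta\to0$. Hence $\limsup\max_b\Lambda_p(e_b)\leq\Lambda_{\max}$ almost surely.

For the opposite bound, fix $\epsilon>0$. Choose a bounded open interval $K$ that meets $\Sigma$, stays a positive distance from $E=0$, and has $\Lambda>\Lambda_{\max}-\epsilon$ throughout. Let $A_p$ be the subset of $K$ where $\Lambda_p<\Lambda_{\max}-2\epsilon$. We must show that some $e_b$ lies in $K\setminus A_p$ with probability tending to one. Since $\int_{\mathbb R}\ln|1+i\eta/E|\,dE=\pi\eta$, the shift $E\to E+i\eta$ changes each of $\Lambda_p$ and $\Lambda$ by at most $\pi\eta$ in $L^1$. Thus $\Lambda_p\to\Lambda$ in $L^1(K)$ almost surely, and the length of $A_p$ satisfies $\langle|A_p|\rangle\to0$.

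Consider the spectral measure of $\mathcal H(\pi/2)$ at the node, $\nu_p=\sum_b\delta_{e_b}/f'(e_b)$. Its moments of order less than $p/2$ equal those of the spectral measure $\nu$ of the infinite chain at site $0$. Therefore $\nu_p\to\nu$ weakly, and $\liminf\nu_p(K)\geq\nu(K)$. We claim that $\nu(K)>0$ almost surely. The diagonal Green's function $G$ of the infinite chain at site $0$ obeys
\begin{equation}
1/G(z)=z-V_0-J_0^2\,G_+(z)-J_{-1}^2\,G_-(z),
\end{equation}
where $G_\pm$ are the end-site Green's functions of the two half-chains. If $\nu(K)=0$, then $G$ is analytic, real, and strictly decreasing on $K$, and has at most one zero there. By Stieltjes inversion, the positive measures of $G_\pm$ then have at most one point of support in $K$. The end sites are cyclic vectors, so the half-chains have no essential spectrum in $K$. The full chain differs from them by a finite-rank term, and so it has none either. This is impossible, because $K$ meets $\Sigma$ and $\Sigma$ has no isolated points.

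It remains to show that $\nu_p(A_p)$ is small. We have $f=E-V_0-J_0^2g_+(E)-J_{-1}^2g_-(E)$, where $g_\pm$ are the end-site Green's functions of $h$. Both $g_\pm$ and $A_p$ depend only on $h$, and are independent of $V_0$, $J_0$, and $J_{-1}$. At every zero of $f$ in $K$, we have $|\partial f/\partial\xi|\geq c_0$ for one of the following random variables $\xi$. For on-site disorder, $\xi=V_0$ and $c_0=1$. For tunneling disorder, $\xi=J_0^2$ or $\xi=J_{-1}^2$, and $c_0=\mathrm{dist}(0,K)/2J_{\max}^2$. Implicit differentiation bounds the weight of such a zero by
\begin{equation}
\frac{1}{f'(e_b)}\leq\frac{1}{c_0}\left|\frac{\partial e_b}{\partial\xi}\right| .
\end{equation}
Since $f$ is affine in $\xi$, an energy with $|\partial f/\partial\xi|\geq c_0$ is a zero for only one value of $\xi$. We now average over $\xi$, which has a bounded density, with all other variables fixed, and change the integration variable from $\xi$ to $e_b$. Summing over the choices of $\xi$ gives $\langle\nu_p(A_p)\rangle\leq\mathrm{const}\times\langle|A_p|\rangle\to0$. Hence $\nu_p(K\setminus A_p)>0$ with probability tending to one, which proves Eq.~(\ref{eq:lyap}).

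\subsection*{Non-sparse random lattices}

The derivation of Eqs.~(\ref{eq:main})--(\ref{eq:all}) did not use the tridiagonal form of the blocks. Let $h$ be any real, symmetric matrix with simple eigenvalues and $\|h\|\leq J$, and let $|V_p|\leq J$. We couple each node to all sites of its neighboring blocks, by taking the entries of $u$ and $v$ to be independent Gaussian variables with zero mean and variance $J^2/p$. For a dense $h$ and a fixed $L$, a finite fraction of the entries of $H$ are then nonzero. {\it These lattices almost surely have the positive threshold given by Eq.~(\ref{eq:main}), and for every $\epsilon>0$,}
\begin{equation}
\label{eq:dense}
\mathrm{Prob}(\gamma_*\leq\epsilon)\leq6p\sqrt{\epsilon/J}.
\end{equation}
By Eq.~(\ref{eq:all}), their threshold is typically at least of order $J/[p^2\min(a,d)]$. The exponential decay of Eq.~(\ref{eq:lyap}) is absent, even when $h$ itself has localized eigenstates.

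To prove this, note that the components $u_i,v_i$ in the eigenbasis of $h$ are again independent Gaussians. We write $u_i=\rho_i\cos\vartheta_i$ and $v_i=\rho_i\sin\vartheta_i$, where the angles are uniform and independent of the radii. The zeros $e_1<\cdots<e_p$ of $f$ depend only on the radii, whereas
\begin{equation}
t(e_b)=\sum_i\frac{\rho_i^2\sin2\vartheta_i}{2(e_b-\mu_i)} .
\end{equation}
For $i=\min(b,p-1)$, we have $|e_b-\mu_i|\leq\delta_b$. Here $\delta_b=\mu_b-\mu_{b-1}$ for $1<b<p$ by interlacing, and $\delta_1=\delta_p=2J+(\sum_l\rho_l^2)^{1/2}$ by Eq.~(\ref{eq:bloch}). The variable $\sin2\vartheta_i$ falls in a given interval of length $2\sigma\leq2$ with probability at most $(2/\pi)\arcsin\sqrt\sigma\leq\sqrt\sigma$. With all other variables fixed, the probability that $|t(e_b)|\leq\epsilon$ is therefore at most $\sqrt{2\epsilon\delta_b}/\rho_i$.

Since $\delta_b$ is nondecreasing in $\rho_i$, the Chebyshev and Jensen inequalities give $\langle\sqrt{\delta_b}/\rho_i\rangle\leq\langle\delta_b\rangle^{1/2}\langle1/\rho_i\rangle$, where $\langle1/\rho_i\rangle=\sqrt{\pi p/2}/J$. In addition, $\sum_b\langle\delta_b\rangle\leq2J+2(2+\sqrt2)J<9J$, so that $\sum_b\langle\delta_b\rangle^{1/2}\leq3\sqrt{pJ}$. Summing over $b$, we obtain $\mathrm{Prob}(\gamma_*\leq\epsilon)\leq3p\sqrt{\pi\epsilon/J}$, which implies Eq.~(\ref{eq:dense}). The limit $\epsilon\to0$ shows that $f$ and $t$ almost surely have no common zero. Thus Eq.~(\ref{eq:generic}) holds, and Eq.~(\ref{eq:main}) applies.

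\section*{Discussion}

We have determined both when the veiled symmetry of Refs.~\cite{aah,veiled} protects a real spectrum and how strong the protection is. The threshold is given by Eq.~(\ref{eq:main}) at every lattice size, and by a single-cell quantity in each long-lattice limit. Since these formulas hold for each realization, they also cover Aubry-Andr\'e-Harper chains with rational modulation and engineered superlattices. For a waveguide array, Eq.~(\ref{eq:sandwich}) provides a design rule: any gain below $\gamma_\infty$ keeps the spectrum real regardless of the number of periods, and no larger bound has this property.

Several statistical questions remain. The weak-disorder laws are leading-order results for long lattices, and their crossover to the exponential regime is not known. Our proof of Eq.~(\ref{eq:lyap}) requires bounded disorder with a density, and so it does not cover Gaussian or binary disorder. For non-sparse lattices, Eq.~(\ref{eq:dense}) is a one-sided bound, and we do not claim that the power $p^{-2}$ is optimal. In each case, Eq.~(\ref{eq:ginf}) reduces the question to one about a single Hermitian unit cell.

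\begin{thebibliography}{99}

\bibitem{bender} Bender C.M. and Boettcher S. Real spectra in non-Hermitian Hamiltonians having PT symmetry. {\it Phys. Rev. Lett.} {\bf 80}, 5243 (1998).
\bibitem{ruter} R\"uter C.E. {\it et al.} Observation of parity-time symmetry in optics. {\it Nat. Phys.} {\bf 6}, 192 (2010).
\bibitem{review} El-Ganainy R. {\it et al.} Non-Hermitian physics and PT symmetry. {\it Nat. Phys.} {\bf 14}, 11 (2018).
\bibitem{mark} Joglekar Y.N., Scott D., Babbey M., and Saxena A. Robust and fragile PT-symmetric phases in a tight-binding chain. {\it Phys. Rev. A} {\bf 82}, 030103(R) (2010).
\bibitem{ortega} Ortega A., Stegmann T., Benet L., and Larralde H. Spectral and transport properties of a PT-symmetric tight-binding chain with gain and loss. arXiv:1906.10116 (2019).
\bibitem{song} Jin L. and Song Z. Solutions of PT-symmetric tight-binding chain and its equivalent Hermitian counterpart. {\it Phys. Rev. A} {\bf 80}, 052107 (2009).
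\bibitem{maximal} Joglekar Y.N. and Barnett J.L. Origin of maximal symmetry breaking in even PT-symmetric lattices. arXiv:1108.6083 (2011).
\bibitem{barnett} Barnett J.L. and Joglekar Y.N. Effects of detuning on PT-symmetric, tridiagonal, tight-binding models. arXiv:2302.13204 (2023).
\bibitem{bendix} Bendix O., Fleischmann R., Kottos T., and Shapiro B. Exponentially fragile PT symmetry in lattices with localized eigenmodes. {\it Phys. Rev. Lett.} {\bf 103}, 030402 (2009).
\bibitem{aah} Harter A.K., Lee T.E., and Joglekar Y.N. PT-breaking threshold in spatially asymmetric Aubry-Andr\'e and Harper models: hidden symmetry and topological states. {\it Phys. Rev. A} {\bf 93}, 062101 (2016).
\bibitem{veiled} Harter A.K., Onanga F.A., and Joglekar Y.N. Veiled symmetry of disordered Parity-Time lattices: protected PT-threshold and the fate of localization. arXiv:1606.04964 (2016).
\bibitem{smith} Smith D. and Webb B. Hidden symmetries in real and theoretical networks. {\it Physica A} {\bf 514}, 855 (2019).
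\bibitem{kempton} Kempton M., Sinkovic J., Smith D., and Webb B. Characterizing cospectral vertices via isospectral reduction. arXiv:1906.07705 (2019).
\bibitem{godsil} Godsil C. and Smith J. Strongly cospectral vertices. {\it Australas. J. Combin.} {\bf 88}, 1 (2024).
\bibitem{eek} Eek L., Moustaj A., R\"ontgen M., Pagneux V., Achilleos V., and Morais Smith C. Emergent non-Hermitian models. arXiv:2310.11988 (2023).
\bibitem{brandao} Brand\~ao P.A. Latent symmetry in a minimal non-Hermitian trimer. arXiv:2603.15768 (2026).
\bibitem{mograby} Mograby G., Balu R., Okoudjou K.A., and Teplyaev A. Spectral decimation of piecewise centrosymmetric Jacobi operators on graphs. {\it J. Spectr. Theory} {\bf 13}, 903 (2023).
\bibitem{carmona} Carmona R. and Lacroix J. {\it Spectral Theory of Random Schr\"odinger Operators} (Birkh\"auser, 1990).
\bibitem{teschl} Teschl G. {\it Jacobi Operators and Completely Integrable Nonlinear Lattices}, Ch.~5 (American Mathematical Society, 2000).
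\bibitem{dss} Delyon F., Simon B., and Souillard B. Localization for off-diagonal disorder and for continuous Schr\"odinger operators. {\it Commun. Math. Phys.} {\bf 109}, 157 (1987).
\bibitem{bocker} Bocker-Neto C. and Viana M. Continuity of Lyapunov exponents for random two-dimensional matrices. {\it Ergod. Theory Dyn. Syst.} {\bf 37}, 1413 (2017).
\bibitem{haeming} Haeming L. On the bandwidths of periodic approximations to discrete Schr\"odinger operators. arXiv:2208.01646 (2022).
\bibitem{craig} Craig W. and Simon B. Subharmonicity of the Lyaponov index. {\it Duke Math. J.} {\bf 50}, 551 (1983).
\bibitem{wolff} Simon B. and Wolff T. Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians. {\it Commun. Pure Appl. Math.} {\bf 39}, 75 (1986).

\end{thebibliography}
\end{document}
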